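\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\mo}{\operatorname{mo}}
\newcommand{\opn}{\operatorname{opn}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[A converse of the Wa\.zewski property]{A converse of the Wa\.zewski property for combinatorial and classical dynamical systems}
\author{Claude}
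\date{Autonomous unpublished manuscript}

\begin{abstract}
Barmak, Mrozek, and Wanner defined a Conley index for multivalued maps on finite topological spaces and asked for a bridge to classical dynamics. We build this bridge in both directions, and we determine exactly which combinatorial invariant sets are forced on the classical side. To each isolated invariant set we attach a \emph{path index}, which consists of a homology module and a Whitehead torsion over a noncommutative ring of paths. It is trivial if and only if, after adding expanding and contracting directions, the multivalued map is realized by a continuous map in which the invariant set is empty. This yields a necessary and sufficient algebraic condition for an isolated invariant set of a continuous map of $\RR^d$ to survive all $C^0$-small perturbations, in the same stable sense.
\end{abstract}

\maketitle

\section{Introduction}

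A finite model of a dynamical system is useful to the extent that it forces behavior on the continuous systems it describes. The basic tool for proving that it does so is the Wa\.zewski property: an isolated invariant set with nontrivial Conley index is nonempty, and it stays nonempty under perturbation. The converse is false. Smale's horseshoe has trivial index, and yet no small perturbation destroys it. A trivial index therefore gives no verdict.

In this paper we construct a finer index for which the converse holds, provided that perturbations may use a bounded number of additional hyperbolic variables.

\subsection{Motivation}
Barmak, Mrozek, and Wanner~\cite{BMW} developed Conley theory for multivalued maps on finite spaces as a foundation for the automated analysis of sampled dynamics. They left open its formal relation to the classical theory~\cite[Section~8]{BMW}. There are three questions. Is a combinatorial system realized by a classical one with the same indices? Is every classical isolated invariant set seen by a combinatorial system? And which combinatorial invariant sets occur in \emph{every} realization, as opposed to being possible artifacts of the discretization? We answer all three. The last one is the main subject of the paper.

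\subsection{Main results}
Let $F$ be a lower semicontinuous map with closed and contractible values on a finite $T_0$ space $X$, whose order complex $|X|$ has dimension $d$. Maps with acyclic values reduce to this case by one suspension. Put $I=[-1,1]$.

We first show that $F$ is realized by a continuous map of $|X|\times I$ which exhibits all of its solutions. In every realization, the isolated invariant sets of $F$ give classical ones with the same Conley index (Section~\ref{sec:real}). Conversely, every isolated invariant set of a continuous map of $\RR^d$ arises in this way (Proposition~\ref{prop:grid}).

We then define the path index of an isolated invariant set $S$ and prove the following two results.
\begin{itemize}
\item \emph{Converse of the Wa\.zewski property} (Theorem~\ref{thm:main}). The path index of $S$ is trivial if and only if the product of $F$ with an expansion of $I^4$ has a realization on $|X|\times I^4\times I^{2d+13}$ in which the invariant set belonging to $S$ is empty.
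\item \emph{Characterization of robustness} (Theorem~\ref{thm:robust}). Let $K$ be an isolated invariant set of a continuous map $f$ of $\RR^d$. Then $K$ survives all sufficiently $C^0$-small perturbations of the map $(z,u,v)\mapsto(f(z),2u,0)$ of $\RR^d\times\RR^4\times\RR^{2d+13}$ if and only if some sufficiently fine cubical model of $K$ has nontrivial path index.
\end{itemize}
Both parts of the index have a dynamical meaning. Its homology obstructs removal of the invariant set by time-periodic maps, and its torsion is the remaining obstruction for autonomous maps. Examples show that both parts are needed, and that the expanding directions cannot be omitted.

\subsection{Previous work}
For flow-like combinatorial dynamics, realization theorems were proved in~\cite{BKMW,MW}, and the opposite direction is studied in~\cite{TW}. It is well known in rigorous numerics that an outer approximation computes the Conley index of its selectors~\cite{KMM}. Section~\ref{sec:real} and Proposition~\ref{prop:grid} adapt this principle to the notion of isolation in~\cite{BMW}.

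Several refinements of the Conley index detect horseshoes. Among them are Szymczak's index for decompositions~\cite{Sz2}, cocyclic subshifts~\cite{Kw}, index systems~\cite{RW}, and the mapping torus index~\cite{We}. The first three record the order in which an orbit visits given pieces of phase space, and this idea also underlies our ring of paths. All of them give sufficient conditions for the existence of orbits. We know of no earlier condition which is also necessary. Our model is O'Neill's theorem~\cite{ON} that, under suitable hypotheses, an isolated set of fixed points can be perturbed away exactly when its fixed point index vanishes.

The proofs use ideas from two further areas. Realizing a chain map without superfluous intersections goes back to Shub and Sullivan~\cite{SS}, and $K$-theoretic invariants appear in related dynamical problems in~\cite{FS,GN,BS}. Section~\ref{sec:alg} is a chain-level form of the relation between nilpotent endomorphisms and $K_1$ of a tensor ring. This relation is due to Waldhausen~\cite{Wa} under freeness hypotheses, and to Land and Tamme~\cite{LT} for derived tensor algebras. Our bimodule need not be flat and we need bounds on degrees, so we give a direct proof based on Higman's linearization trick.

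\subsection{Outline}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:real} treats realizations. Section~\ref{sec:index} introduces the path index and proves its Wa\.zewski property. The converse has an algebraic half, in Section~\ref{sec:alg}, and a geometric half, in Section~\ref{sec:converse}. Section~\ref{sec:robust} applies it to continuous maps, and Section~\ref{sec:future} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a finite $T_0$ space, ordered by $y\le x$ if $y\in\cl x$. Homology has integer coefficients, and Euclidean spaces carry the maximum norm. We use~\cite{Ha} for standard facts about CW complexes.

\subsection{Combinatorial dynamics}
We call $F:X\multimap X$ \emph{admissible} if its values are closed and acyclic and $y\le x$ implies $F(y)\subset F(x)$. These are the maps for which the Conley index is defined in~\cite{BMW}. We say that $F$ has \emph{contractible values} if, in addition, each $|F(x)|$ is contractible. A \emph{solution} is a sequence with $x_{t+1}\in F(x_t)$. It is a \emph{path} if it is finite, and \emph{full} if it is indexed by $\ZZ$. A set $S$ is \emph{invariant} if each of its points lies on a full solution in $S$. It is an \emph{isolated invariant set} if, moreover, there is a closed set $N\supseteq\opn S\cap F(S)$ such that all paths in $N$ with endpoints in $S$ lie in $S$. Here $\opn S$ is the smallest open set containing $S$. We use Morse decompositions in the sense of~\cite[Section~4.2]{BMW}.

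\begin{lem}[Convexity]\label{lem:convex}
Let $S$ be an isolated invariant set and $x,y\in S$. Each of the following conditions implies $w\in S$:
\[
\text{\rm(S1) } y\le w\le x,\qquad \text{\rm(S2) } w\le x,\ y\in F(w),\qquad \text{\rm(S3) } y\le w\in F(x).
\]
\end{lem}
\begin{proof}
Choose $x^-,y^+\in S$ with $x\in F(x^-)$ and $y^+\in F(y)$. In all three cases $w\in N$. Now use the paths $(x^-,w,y^+)$, $(x^-,w,y)$, and $(x,w,y^+)$, respectively.
\end{proof}

Thus $\mo S=\cl S\setminus S$ and $F(S)\setminus S$ are closed, and $F$ maps the pair $P=(\cl S,\mo S)$ into $\bar P=(F(S),F(S)\setminus S)$. In the terminology of~\cite{BMW}, $P$ is an index pair in the isolating set $\cl S$, and $\bar P$ is its extended pair. The \emph{index map} is $I_P=\iota_*^{-1}(p_2)_*(p_1)_*^{-1}$ on $H_*(P)$, where $\iota:P\to\bar P$ is the inclusion and $p_1,p_2$ are the projections of the graph of $F:P\multimap\bar P$. The Conley index of $S$ is determined by the shift equivalence class of $I_P$.

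\subsection{Labelled complexes}
A \emph{labelled complex} over $X$ is a finite CW complex $Y$ with a map $q:Y\to X$ which is constant on open cells and such that each $q^{-1}(\cl x)$ is a contractible subcomplex. We write $Y[A]=q^{-1}(A)$ and call $q(e)$ the \emph{label} of the cell $e$. A labelled simplicial complex is called a \emph{phase space} over $X$. The basic example is $|X|$, with each chain labelled by its maximum. If $X$ is the face poset of a regular cell complex, then $|X|$ is that complex, and $q$ sends each point to its cell. Another example is $|X|\times I^l$, where labels ignore the second factor.

\begin{lem}[Extension]\label{lem:ext}
Let $T$ be a compact metric space and $\lambda:T\to X$ continuous. Let $W_x$, for $x\in X$, be contractible subcomplexes of a finite CW complex $W$, with $W_y\subset W_x$ for $y\le x$. Every continuous map $h$ from a closed subset of $T$ to $W$ with $h(t)\in W_{\lambda(t)}$ extends continuously to $T$ with the same property.
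\end{lem}
\begin{proof}
Extend $h$ over the sets $\lambda^{-1}(\cl x)$ in increasing order of $x$. At each stage $h$ is given on a closed subset of this set, with values in the absolute retract $W_x$.
\end{proof}

Consequently, any two labelled complexes are homotopy equivalent through maps and homotopies which do not increase labels. In particular, $Y[A]\simeq|A|$ for closed $A$. Pointwise comparable maps into a finite space are homotopic, so McCord's theorem~\cite{Mc} shows that $q:Y[A]\to A$ induces isomorphisms in homology.

\begin{lem}[Collars]\label{lem:collar}
Every finite CW complex $Y$ has a continuous self-map $\rho$ which sends a neighborhood of each subcomplex $B$ into $B$.
\end{lem}
\begin{proof}
On the skeleton $Y^n$, deform the identity by pushing an outer collar of each $n$-cell radially onto its boundary. Extend this homotopy cell by cell, keeping each cell in the smallest subcomplex which contains it. The final map $\rho_n$ preserves $B$, and it sends a neighborhood of $B$ in $B\cup Y^n$ into $B\cup Y^{n-1}$. Since $B$ is open in $B\cup Y^0$, we can take $\rho=\rho_1\circ\dots\circ\rho_{\dim Y}$.
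\end{proof}

\section{Realizations}\label{sec:real}

In this section we pass from combinatorial to classical dynamics. From now on $F$ is admissible.

\begin{defn}[Realization]
A \emph{realization} of $F$ on a phase space $Z$ is a continuous map $g:Z\to Z$ which, for every $x\in X$, sends some neighborhood of $Z[\cl x]$ into $Z[F(x)]$. For $S\subset X$ we let $K(S,g)=\Inv(Z[S],g)$ be the set of points on full orbits of $g$ in $Z[S]$.
\end{defn}

The labels along an orbit of $g$ form a solution of $F$, which we call its \emph{itinerary}.

\begin{prop}[Existence of realizations]
If $F$ has contractible values, then it has a realization on $|X|\times I$ for which every full solution is the itinerary of a full orbit.
\end{prop}
\begin{proof}
The space of full solutions is compact, metrizable, and totally disconnected, so it has an embedding $\epsilon$ into $I$. Define $g$ on the closed set of points $(\gamma_0,\epsilon(\gamma))$ by shifting the solution $\gamma$, where $\gamma_0$ is regarded as a vertex of $|X|$. Let $\rho$ be the map of Lemma~\ref{lem:collar} for $|X|$, and note that it fixes the vertices. Now apply Lemma~\ref{lem:ext} with $\lambda(z,v)=q(\rho(z))$ and $W_x=|F(x)|\times I$.
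\end{proof}

Recall that a compact pair $(N,L)$ is an \emph{index pair} for a classical isolated invariant set $K$ if
\[
K=\Inv\cl(N\setminus L)\subset\inte(N\setminus L),\quad g(L)\cap N\subset L,\quad g(N\setminus L)\subset N.
\]
The Conley index of $K$ is the shift equivalence class of the induced map $g_L$ of $N/L$, see~\cite{Sz1,FR}.

\begin{thm}[Transfer of Conley theory]\label{thm:bridge}
Let $g$ be a realization of $F$. For each isolated invariant set $S$ of $F$, the set $K(S,g)$ is a compact, possibly empty, isolated invariant set of $g$ whose homological index map is shift equivalent to $I_P$. If $\{M_p\}$ is a Morse decomposition for $F$, then the nonempty sets $K(M_p,g)$ form one for $g$, with the same order.
\end{thm}
\begin{proof}
Let $Q=Z[\cl S]/Z[\mo S]=Z[F(S)]/Z[F(S)\setminus S]$, which is the one-point compactification $Z[S]\cup\{*\}$. On a neighborhood $O$ of $Z[\cl S]$, the map $g$ induces a continuous map $\hat g:O\to Q$, which equals $*$ on an open neighborhood $O'$ of $Z[\mo S]$. Hence it induces $g_S:Q\to Q$, and $g_S(T)=\{*\}$ for some closed neighborhood $T$ of $*$. The set $D=Q\setminus\inte T$ is a compact subset of $Z[S]$, and
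\begin{equation}\label{eq:D}
z\in Z[\cl S]\ \text{ and }\ g(z)\in Z[S]\quad\Longrightarrow\quad z\in D.
\end{equation}
Choose a compact neighborhood $N\subset O$ of $Z[\cl S]$ with $N\cap Z[F(S)\setminus S]\subset O'$, and put $L=N\cap\hat g^{-1}(T)$.

If $z,g(z)\in N$, then $\hat g(g(z))=g_S(\hat g(z))$. This gives $g(L)\cap N\subset L$. Moreover, $g(\cl(N\setminus L))\subset Z[S]\subset N$, so $\Inv\cl(N\setminus L)\subset K(S,g)$. For $z\in K(S,g)$ we have $g_S(g(z))\neq *$, and hence $\hat g(z)\notin T$. Therefore $K(S,g)\subset\inte(N\setminus L)$. Thus $K(S,g)$ is compact and isolated, and $(N,L)$ is an index pair for it.

Inclusion induces a map $\alpha:Q\to N/L$ with $\alpha(T)=\{*\}$, and $g_L$ is induced by $\alpha\hat g$. Let $\beta:N/L\to Q$ be induced by $g_S\hat g$. Then
\[
g_L\alpha=\alpha g_S,\quad \beta g_L=g_S\beta,\quad \beta\alpha=g_S^2,\quad \alpha\beta=g_L^2,
\]
so $g_L$ is shift equivalent to $g_S$. The map $(q,qg)$ sends the pair $q^{-1}(P)$ to the graph of $F:P\multimap\bar P$, which gives $I_Pq_*=q_*(g_S)_*$. Since $q_*$ is an isomorphism, the first assertion follows.

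Finally, if a half-orbit lies in $Z[M_p]$, then by~\eqref{eq:D} its limit set lies in $Z[M_p]$, and hence in $K(M_p,g)$. Applied to the two ends of a full orbit, this proves the second assertion.
\end{proof}

\section{The path index}\label{sec:index}

The index map adds up the contributions of all paths, and these may cancel. We now define an index which permits cancellation only between paths that can be deformed into each other. Fix an isolated invariant set $S$.

\subsection{The path ring}
Let $\Lambda_0$ be the ring of integer $S\times S$ matrices whose $(y,x)$ entry vanishes unless $y\le x$. Let $\Lambda_1$ be the $\Lambda_0$-bimodule of matrices whose $(y,x)$ entry vanishes unless $y\in F(x)$. The \emph{path ring} of $S$ is the tensor ring
\[
\Lambda=\bigoplus_{n\ge0}\Lambda_n,\qquad \Lambda_n=\Lambda_1\otimes_{\Lambda_0}\dots\otimes_{\Lambda_0}\Lambda_1\quad(n\text{ factors}).
\]
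For $n\ge1$, the group $\Lambda_n$ is free abelian on the paths $(x_0,\dots,x_n)$ in $S$, where two paths are identified if one arises from the other by replacing an interior point with a comparable one.

By a \emph{module} we mean a finitely generated right $\Lambda_0$-module. It is finitely generated over $\ZZ$, so submodules are again modules. The functor $\Phi H=H\otimes_{\Lambda_0}\Lambda_1$ is right exact. A \emph{map of length $n$} from $H$ to $H'$ is a homomorphism $H\to\Phi^nH'$. Such maps are the homogeneous $\Lambda$-linear maps $H\otimes\Lambda\to H'\otimes\Lambda$, and we compose them as such.

Let $\epsilon_x$ denote the diagonal matrix units. The ring $\Lambda_0$ is a nilpotent extension of $\ZZ^S$, so each projective module is a direct sum of modules $\epsilon_x\Lambda_0$. In other words, it has a \emph{basis} whose elements are labelled by points of $S$. In such bases, maps of length zero are the integer matrices which do not increase labels. Maps of length one are the integer matrices which send a basis element with label $x$ to a combination of basis elements with labels in $F(x)$.

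\begin{defn}[Systems]
A \emph{system} $E=(C,\phi)$ is a bounded chain complex $C$ of projective modules with a chain map $\phi$ of length one from $C$ to itself. A \emph{morphism} $E\to E'$ is a chain map $u:C\to C'$ together with a homotopy $h$ of length one such that $\phi'u-u\phi=\partial h+h\partial$. It is an \emph{equivalence} if $u$ is a chain homotopy equivalence. A system is \emph{triangular} if each $C_j$ has an ordered basis such that $\phi$ sends each basis element to a combination of earlier ones.
\end{defn}

The \emph{path homology} $PH_*(E)$ is the homology of the mapping cone of the chain map $1-\phi$ of $C\otimes\Lambda$. It vanishes if and only if $1-\phi$ is a homotopy equivalence. In that case $1-\phi$ has a Whitehead torsion
\[
\tau(E)\in K_1(\Lambda)/K_1(\Lambda_0).
\]
Explicitly, if $s$ is a contraction of the cone, then $U=\partial+s$ is an isomorphism from its odd to its even part, and $\tau(E)$ is the class of $U_0^{-1}U$. Here $U_n$ denotes the component of length $n$. We use the standard properties of torsion~\cite{Mi,Ge}. It is invariant under homotopy and under conjugation by homotopy equivalences, it is additive in short exact sequences, and it equals $\sum_j(-1)^j[1-\phi_j]$ if each $1-\phi_j$ is invertible.

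We call $E$ \emph{trivial} if $PH_*(E)=0$ and $\tau(E)=0$. Triviality is invariant under equivalence, and triangular systems are trivial. Note also that
\begin{equation}\label{eq:nil}
PH_*(E)=0\quad\Longleftrightarrow\quad\phi^n\simeq0\ \text{ over $\Lambda$ for some $n$}.
\end{equation}
Indeed, if $\phi^n\simeq0$, then $1+\phi+\dots+\phi^{n-1}$ is a homotopy inverse of $1-\phi$. Conversely, let $\psi$ be a homotopy inverse. Comparing lengths in $(1-\phi)\psi\simeq1$ gives $\psi_n\simeq\phi^n$, and $\psi_n=0$ for large $n$.

\subsection{Definition of the index}
Let $Y$ be a labelled complex. A \emph{chain selector} is an augmentation preserving chain map of the cellular complex $C(Y)$ which sends each cell $e$ into $C(Y[F(q(e))])$. One exists by the acyclic carrier theorem.

The \emph{$S$-block} of a matrix indexed by cells is its submatrix on the cells with labels in $S$. By Lemma~\ref{lem:convex}, taking $S$-blocks respects the product of two matrices if neither increases labels, or if one does not increase labels and the other is carried by $F$. Hence the $S$-blocks of the boundary operator and of a chain selector form a system $E(S)$.

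Up to equivalence, this system does not depend on any choices. For a second pair $(Y',\phi')$, the acyclic carrier theorem gives an augmentation preserving chain homotopy equivalence $u:C(Y)\to C(Y')$ such that $u$, its homotopy inverse, and the homotopies do not increase labels. It also gives a homotopy $u\phi\simeq\phi'u$ carried by $F$. Now take $S$-blocks.

\begin{defn}[Path index]
The \emph{path index} of $S$ consists of the graded $\Lambda$-module $PH_*(S)=PH_*(E(S))$ and, if this vanishes, of the torsion $\tau(S)=\tau(E(S))$. It is \emph{trivial} if $E(S)$ is trivial.
\end{defn}

\begin{thm}[Wa\.zewski property]\label{thm:waz}
If the path index of $S$ is nontrivial, then $K(S,g)\ne\emptyset$ for every realization $g$ of $F$.
\end{thm}
\begin{proof}
Subdivide the phase space $Z$ to mesh $\delta$, and choose a simplicial approximation of $g$ defined on a further subdivision. It sends each point $z$ into the smallest closed simplex containing $g(z)$. Its composition with the subdivision chain map is therefore a chain selector $\phi$.

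Suppose that simplices $\sigma,\sigma'$ have labels in $S$ and that $\sigma'$ occurs in $\phi(\sigma)$. Then, for some $z$ in the closed simplex $\sigma$, the simplex $\sigma'$ is a face of the open simplex containing $g(z)$. By (S3) we have $g(z)\in Z[S]$, so $z\in D$ by~\eqref{eq:D}. Since $E(S)$ is not trivial, it is not triangular, and hence the directed graph of nonzero entries of the $S$-block of $\phi$ contains a cycle. This gives a periodic $2\delta$-pseudo-orbit of $g$ in the compact set $D\subset Z[S]$. As $\delta\to0$, a subsequence of these converges to a full orbit in $D$.
\end{proof}

If we forget the labels, the $S$-block of the chain selector in this proof induces $(g_S)_*$. Thus, by~\eqref{eq:nil} and Theorem~\ref{thm:bridge}, the vanishing of $PH_*(S)$ implies that $I_P$ is nilpotent. The next example shows that the path index is strictly finer, and that its torsion is not redundant.

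\begin{ex}[Two invariant sets with trivial Conley index]\label{ex:tent}
Let $X$ be the face poset of an interval $Y$ with vertices $v_0,v_1,v_2$ and edges $x_1=v_0v_1$ and $x_2=v_1v_2$. The tent map is modelled by
\[
F(v_0)=F(v_2)=\{v_0\},\qquad F(v_1)=\{v_2\},\qquad F(x_1)=F(x_2)=X.
\]
For $S=\{x_1,x_2\}$, the system $E(S)$ is concentrated in degree one, with $\phi(x_1)=x_1+x_2$ and $\phi(x_2)=-x_1-x_2$. Hence $I_P^2=0$. But no two paths in $S$ are identified in $\Lambda$, so $\phi^n\ne0$ for all $n$, and $PH_*(S)\neq0$.

Now form $X'$ by adding points $w>v_1$ and $w_i>x_i,w$ for $i=1,2$. Keep the values of $F$ at the vertices, and put $F(w)=X$ and $F(x_i)=F(w_i)=X'$. The interval $Y$ is also a labelled complex over $X'$, so the values are contractible. The isolated invariant set $S'=\{x_1,x_2,w,w_1,w_2\}$ has the same matrix $\phi$ as before. The fence $x_1<w_1>w<w_2>x_2$ identifies the paths $(x_i,x_1,x_j)$ and $(x_i,x_2,x_j)$. Therefore $\phi^2=0$ over $\Lambda$, and $PH_*(S')=0$.

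To see that $\tau(S')\ne0$, let $t:\Lambda_1\to\ZZ$ be the sum of the diagonal entries at $x_1$ and $w_1$. If $y\le x\in F(y)$, then $x$ and $y$ are comparable fixed points of $F$. So they both lie in $\{x_1,w_1\}$, or both in $\{x_2,w_2\}$. This gives $t(\alpha\mu)=t(\mu\alpha)$ for $\alpha\in\Lambda_0$ and $\mu\in\Lambda_1$. Hence $U\mapsto t(\operatorname{tr}U_0^{-1}U_1)$ defines a homomorphism $K_1(\Lambda)/K_1(\Lambda_0)\to\ZZ$. Its value on $1-\phi$ is $-1$.
\end{ex}

\section{Triangular systems}\label{sec:alg}

This section is purely algebraic. Its goal is the following result.

\begin{thm}[Triangular form]\label{thm:tri}
A trivial system concentrated in degrees $0,\dots,d$ is equivalent to a triangular system concentrated in degrees $-1,\dots,d+1$.
\end{thm}

Fix $d$, and call a system \emph{good} if it satisfies the conclusion of the theorem.

\subsection{Moves}
Consider an exact sequence of systems $0\to E'\to E\to E''\to0$, whose maps commute strictly with $\phi$. If $E''$ is triangular and concentrated in degrees $0,\dots,d+1$, we say that $E$ and $E'$ differ by a \emph{move}. Two systems are \emph{related} if they are connected by moves and equivalences. Related systems have the same path homology and torsion.

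\begin{lem}[Extensions]\label{lem:moves}
An extension of two good systems is good. A system related to a good system is good.
\end{lem}
\begin{proof}
The \emph{cone} of a morphism $(u,h):E_1\to E_2$ is the system on $C_2\oplus C_1[1]$ with
\[
\partial=\begin{pmatrix}\partial&u\\0&-\partial\end{pmatrix},\qquad \phi=\begin{pmatrix}\phi_2&h\\0&\phi_1\end{pmatrix}.
\]
If $E_1$ and $E_2$ are triangular, then so is the cone. The composition of $(u,h)$ with $(v,k):E_2\to E_3$ is $(vu,vh+ku)$. The chain maps
\[
\operatorname{diag}(v,1):\cone(u)\to\cone(vu),\qquad \operatorname{diag}(1,u):\cone(vu)\to\cone(v)
\]
are morphisms, with homotopies $\operatorname{diag}(k,0)$ and $\operatorname{diag}(0,-h)$. The first is an equivalence if $v$ is, and the second is one if $u$ is. Thus composing a morphism with equivalences does not change the equivalence class of its cone.

An extension $E$ as above splits in each degree, so it is the cone of a morphism $E''[-1]\to E'$. Replacing $E''$ and $E'$ by equivalent triangular systems proves the first claim. It remains to show that in a move, $E'$ is good if $E$ is. But $E'$ is equivalent to $\cone(E\to E'')[-1]$, which is an extension of $E$ by the good system $E''[-1]$.
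\end{proof}

For a submodule $B\subset H$, let $B\Lambda_1$ denote the image of $\Phi B$ in $\Phi H$. If $B$ is the kernel of a surjection $\pi$, then $B\Lambda_1=\ker\Phi\pi$ by right exactness.

\begin{lem}[Filling a flag]\label{lem:flag}
Let $(C,\phi)$ vanish below degree $m$, where $0\le m\le d$. Let $\partial C_{m+1}=B_0\subset B_1\subset\dots\subset B_n\subset C_m$ be submodules with $\phi(B_j)\subset B_{j-1}\Lambda_1$ for $j\ge1$. Then there is a move which adds generators only in degree $m+1$ and after which the module of boundaries in degree $m$ is $B_n$.
\end{lem}
\begin{proof}
Put $U_0=C_{m+1}$. For $1\le j\le n$ add a projective module $U_j$, with a surjection $\partial:U_j\to B_j$ as its boundary map. Since $\Phi U_{j-1}$ maps onto $B_{j-1}\Lambda_1$, we can lift $\phi\partial$ to a map $\phi:U_j\to\Phi U_{j-1}$. The quotient by the original system is triangular.
\end{proof}

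A \emph{tower} over a projective module $R_0$ is a sequence of projective modules $R_1,R_2,\dots$ with surjections $\sigma:R_j\to\Phi R_{j-1}$. Towers exist, and each $\sigma^j:R_j\to\Phi^jR_0$ is surjective.

\begin{lem}[Reduction to one degree]\label{lem:one}
A system in degrees $0,\dots,d$ with vanishing path homology is related to a system concentrated in degree $d$.
\end{lem}
\begin{proof}
Suppose that $(C,\phi)$ lies in degrees $m,\dots,d$ with $0\le m<d$. We show how to remove degree $m$. Put $H=C_m/\partial C_{m+1}$, and use~\eqref{eq:nil} to choose $n\ge1$ with $\phi^n\simeq0$. Take a tower over $R_0=C_m$, and add $R_1,\dots,R_n$ in degree $m$, with $\partial=0$ and $\phi=\sigma$ on them. This is a move.

Write $R_{\le j}=R_0\oplus\dots\oplus R_j$. The map $\phi^j$ sends $R_{\le j}$ onto $\Phi^jR_0$, so it induces a surjection $\pi_j:R_{\le j}\to\Phi^jH$. Let $B_j=\ker\pi_j$. Then $B_0=\partial C_{m+1}$. Since $\phi$ descends to $H$, we have $B_{j-1}\subset B_j$. The identity $\pi_j=(\Phi\pi_{j-1})\phi$ gives $\phi(B_j)\subset B_{j-1}\Lambda_1$. Finally, $\phi^n\simeq0$ implies $R_0\subset B_n$. We may therefore continue the flag by $B_{n+j}=B_n+R_{\le j}$ for $1\le j\le n$, and it ends with all of $R_{\le n}$.

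After the move of Lemma~\ref{lem:flag}, the boundary map onto degree $m$ is surjective, and hence split. Replacing the module in degree $m+1$ by the kernel of this map, we obtain an equivalent system in degrees $m+1,\dots,d$.
\end{proof}

\subsection{Linearizations}
Let $Q$ be a projective module, and let $p=p_1+p_2+\cdots$ be a finite sum of maps from $Q$ to itself, where $p_j$ has length $j\geq1$. A \emph{linearization} of $1-p$ is a system $(Q\oplus R,\nu)$ concentrated in degree $d$ such that
\[
\nu=\begin{pmatrix}a&c\\b&\mu\end{pmatrix},\qquad (R,\mu)\text{ is triangular},\qquad p=a+\sum_{i\ge0}c\mu^ib.
\]

\begin{lem}[Existence and uniqueness of linearizations]\label{lem:lin}
Every $1-p$ has a linearization, and any two of its linearizations are related.
\end{lem}
\begin{proof}
Take a tower over $R_0=Q$, and put $R^*=R_1\oplus\dots\oplus R_n$ for a large $n$. Let $c$ be $\sigma$ on $R_1$ and zero on the other summands. Let $\mu$ be zero on $R_1$ and $\sigma$ on the other summands. Lift $p_{j+1}$ through $\Phi\sigma^j$ to a map $b_j:Q\to\Phi R_j$. With $a=p_1$ and $b=\sum b_j$, this is a linearization.

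Now consider two linearizations, on $Q\oplus R'$ and $Q\oplus R''$. Both have $a=p_1$. Let $n$ exceed the numbers of basis elements of $R'$ and $R''$, and put $R=R'\oplus R''\oplus R^*$, with $c$ and $\mu$ defined on each summand as given. Using $b'$ or $b''$ as the lower left entry, we obtain two systems $\nu'$ and $\nu''$ on $Q\oplus R$. Each differs from the corresponding linearization by a move.

Let $V_j\subset R$ be spanned by $R_1,\dots,R_j$ and the first $j$ basis elements of $R'$ and of $R''$. Then $\mu(V_j)\subset\Phi V_{j-1}$, and $o=\sum_i c\mu^i$ maps $V_j$ onto $\Phi Q\oplus\dots\oplus\Phi^jQ$. Put $B_j=V_j\cap\ker o$. For $v\in B_j$ we have
\[
0=o(v)=c(v)+(\Phi o)\mu(v).
\]
The first term has length one and the second has only components of greater length, so both vanish. Hence $\nu'(v)=\nu''(v)=\mu(v)\in B_{j-1}\Lambda_1$. We can therefore apply Lemma~\ref{lem:flag} to both systems, adding the same module $U$ in degree $d+1$, with the same maps on $U$.

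The two resulting chain maps differ only by $b'-b''$ on $Q$. Since $(\Phi o)b'=p-p_1=(\Phi o)b''$, this difference takes values in $B_n\Lambda_1$. So it equals $\partial h$ for some $h:Q\to\Phi U$. Extend $h$ by zero. Then $h\partial=0$, because $\partial U\subset R$. Thus the two chain maps are homotopic, and the systems are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Call $1-p$ \emph{good} if its linearizations are good. By Lemmas~\ref{lem:moves} and~\ref{lem:lin}, it suffices to test one of them. Goodness is unchanged by conjugation with an automorphism of $Q$ of length zero. It is also unchanged by direct sum with an identity map, since this changes a linearization by a move. We need two more facts.

\emph{Elementary matrices are good.} Suppose that $Q=Q_1\oplus Q_2$, and that $p$ vanishes on $Q_2$ and takes values in $Q_2\otimes\Lambda$. Carry out the existence proof of Lemma~\ref{lem:lin} with a tower over $Q_2$. The result is triangular for the order $Q_2,R_1,\dots,R_n,Q_1$.

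\emph{Products of good matrices are good.} Let $(Q\oplus R',\nu')$ and $(Q\oplus R'',\nu'')$ be good linearizations of $1-p'$ and $1-p''$. Consider the system which sends $(u,r',s,r'')$ to
\[
(a'u+c'r'+a''s+c''r'',\ \ b'u+\mu'r',\ \ a''s+c''r'',\ \ b''s+\mu''r'').
\]
It is an extension of the two linearizations, so it is good. Replace the coordinate $s$ by $w=u-s$. The system then sends $(u,r',w,r'')$ to
\[
(a'u+c'r'+a''(u-w)+c''r'',\ \ b'u+\mu'r',\ \ a'u+c'r',\ \ b''(u-w)+\mu''r'').
\]
Its block on $(r',w,r'')$ is triangular. Eliminating these coordinates gives $w=p'u$ and $p=p'+p''(1-p')$. So this system is a linearization of $(1-p'')(1-p')$, as required.

By Lemmas~\ref{lem:moves} and~\ref{lem:one}, we may assume that the given trivial system is $(Q,\nu)$, concentrated in degree $d$. Then $1-\nu$ is invertible, and its class vanishes modulo $K_1(\Lambda_0)$. The projection $\Lambda\to\Lambda_0$ sends $1-\nu$ to the identity, so its class vanishes in $K_1(\Lambda)$ itself. After adding an identity summand, $1-\nu$ is therefore a product of elementary matrices $e_{ij}(\lambda)$ over $\Lambda$.

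Write each factor as $e_{ij}(\lambda_0)e_{ij}(\lambda-\lambda_0)$, and move the factors of length zero to the right by conjugation. Their product is the identity. What remains is a product of conjugates of good elementary matrices by matrices over $\Lambda_0$. Hence $1-\nu$ is good. Since $(Q,\nu)$ is a linearization of $1-\nu$ with $R=0$, it is good.
\end{proof}

\section{The converse of the Wa\.zewski property}\label{sec:converse}

We now turn triangular systems into continuous maps. In this section $F$ has contractible values, unless stated otherwise, and $d=\dim|X|$.

\subsection{Removing invariant sets}

\begin{prop}[Geometric realization of triangular systems]\label{prop:geom}
Let $S_1,\dots,S_r$ be disjoint isolated invariant sets. Let $Y_0$ be a labelled complex of dimension at most $n$ in which all cells with labels in $S_1\cup\dots\cup S_r$ have dimension at least three. Suppose that each $E(S_i)$ is equivalent to a triangular system in degrees $3,\dots,n-1$. Then, for $l\ge2n+1$, there is a realization $g$ of $F$ on $|X|\times I^l$ with $K(S_i,g)=\emptyset$ for all $i$.
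\end{prop}
\begin{proof}
We proceed in four steps.

\emph{Step 1: Adding cells.} Fix $S=S_i$ and an equivalence $u$ from a triangular system $(C',\phi')$ in degrees $3,\dots,n-1$ to the system of $S$ computed in $Y_0$. For each basis element $e$ of $C'$, in order of increasing degree $j$, we add a $j$-cell $e$ and a $(j+1)$-cell $\bar e$. Both receive the label $x$ of $e$.

Let $B$ be the part of the current complex over $\cl x$. It is contractible, so by the relative Hurewicz theorem the cellular chain $b=u(e)-\overline{\partial'e}$ is represented by a map $(D^j,S^{j-1})\to(B^j,B^{j-1})$. Here the bar is extended linearly. Attach a $(j+1)$-ball along one boundary hemisphere by this map. Its other hemisphere is $e$, its interior is $\bar e$, and $\partial\bar e=b-e$. This is an elementary expansion, so the complex remains a labelled complex. In the $S$-block we obtain inductively
\[
\partial\bar e=u(e)-\overline{\partial'e}-e,\qquad \partial e=\partial b=\partial'e.
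\]
Do this for all $i$, and call the result $Y$. Then $\dim Y\le n$.

\emph{Step 2: A triangular chain selector.} Since the sets $Y[F(x)]$ are contractible, there is a cellular map $g_0$ of $Y$ with $g_0(Y[\cl x])\subset Y[F(x)]$. It induces a chain selector $\phi$. Let $(C,\phi_S)$ be its $S$-block, for $S=S_i$. By Step~1, the cells $e$ span a subcomplex $\iota:C'\to C$, and $\iota$ is homotopic to $u$. Thus $\iota$ is an equivalence of systems. Its cokernel is a contractible complex of projective modules, so there is a chain map $\pi:C\to C'$ with $\pi\iota=1$ and $\iota\pi\simeq1$. Then
\[
\phi_S\simeq\phi_S\iota\pi\simeq\iota\phi'\pi.
\]
The map $\iota\phi'\pi$ is triangular \emph{in the basis of cells}, if the cells of $C'$ are listed first.

Write $\iota\phi'\pi-\phi_S=\partial h_i+h_i\partial$, and extend the matrix $h_i$ by zero to all cells of $Y$. Put $h=\sum h_i$. Then $\psi=\phi+\partial h+h\partial$ is a chain selector. It agrees with $\phi$ in degrees at most two. Since the sets $S_i$ are disjoint, each of its $S_i$-blocks is triangular in the basis of cells.

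\emph{Step 3: A map without superfluous intersections.} We construct a cellular map $g_1$ which induces $\psi$ and satisfies $g_1(Y[\cl x])\subset Y[F(x)]$. On $Y^2$ we take $g_0$. Let $e$ be a cell with label $x$ and dimension $j\ge3$, and suppose that $g_1$ is defined on $Y^{j-1}$. Put $B=Y[F(x)]$, and let $B'$ be the union of $B^{j-1}$ and the $j$-cells which occur in $\psi(e)$. As $B$ is contractible, $B^{j-1}$ is $(j-2)$-connected. Hence
\[
\pi_j(B',B^{j-1})\cong H_j(B',B^{j-1}),\qquad \pi_{j-1}(B^{j-1})\cong H_{j-1}(B^{j-1}).
\]
Represent $\psi(e)$ by a map $(D^j,S^{j-1})\to(B',B^{j-1})$. Since $\partial\psi(e)=\psi(\partial e)$, its restriction to $S^{j-1}$ is homotopic in $B^{j-1}$ to the attaching map of $e$ followed by $g_1$. Inserting this homotopy in a collar extends $g_1$ over $e$, with $g_1(e)\subset B'$.

Let $g_2=g_1\rho$, with $\rho$ from Lemma~\ref{lem:collar}. Then $g_2$ maps a neighborhood of $Y[\cl x]$ into $Y[F(x)]$. We claim that no forward orbit of $g_2$ stays in $Y[S_i]$. Otherwise, let $e_0,e_1,\dots$ be the open cells which it visits. Their dimensions do not increase, so they are eventually equal to some $j\ge3$. From then on, $e_{t+1}$ occurs in $\psi(e_t)$. This contradicts triangularity.

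\emph{Step 4: Transfer to $|X|\times I^l$.} Define $\theta:Y\to|X|$ cell by cell as follows. On a cell with label $x$, the boundary values lie in the cone $|\cl x|$, and we cone them off linearly from its apex $x$. Then $q\theta=q$. By the Menger--N\"obeling theorem there is an embedding $\epsilon:Y\to I^l$. Thus $\kappa=(\theta,\epsilon)$ is a label preserving embedding of $Y$ in $|X|\times I^l$. By Lemma~\ref{lem:ext}, its inverse extends to a continuous map $\kappa':|X|\times I^l\to Y$ which does not increase labels.

Now $g=\kappa g_2\kappa'$ is a realization of $F$. Every full orbit of $g$ lies in $\kappa(Y)$, where $g$ is conjugate to $g_2$ by the label preserving map $\kappa$. Hence $K(S_i,g)=\emptyset$.
\end{proof}

\subsection{The main theorem}
Let $J=\{-,0,+\}$ be the face poset of $I$, where $0$ is the edge. The map $G$ with $G(0)=J$ and $G(\pm)=\{\pm\}$ models an expansion of $I$. The \emph{$k$-th stabilization} of $F$ is the map $F_k=F\times G^k$ on $X\times J^k$. It has contractible values, and $|X\times J^k|=|X|\times I^k$.

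If $S$ is an isolated invariant set of $F$, then $S^{[k]}=S\times\{0\}^k$ is one for $F_k$, with the same path ring. Use the product cell structure on $|X|\times I^k$ and the chain selector $\phi\otimes1$. Then $E(S^{[k]})$ is $E(S)$ shifted up by $k$ degrees. In particular, one is trivial if and only if the other is.

\begin{thm}[Converse of the Wa\.zewski property]\label{thm:main}
Let $F$ be admissible with contractible values, and let $d=\dim|X|$. For an isolated invariant set $S$ the following are equivalent.
\begin{itemize}
\item[(a)] The path index of $S$ is trivial.
\item[(b)] For some $k\ge0$ there is a realization $g$ of $F_k$, on some phase space, with $K(S^{[k]},g)=\emptyset$.
\item[(c)] For all $k\ge4$ and $l\ge2d+2k+5$ there is such a realization on $|X|\times I^k\times I^l$.
\end{itemize}
Moreover, given a Morse decomposition $\{M_p\}$ and $k,l$ as in (c), there is a single realization $g$ on $|X|\times I^k\times I^l$ for which $K(M_p^{[k]},g)$ is empty exactly when the path index of $M_p$ is trivial.
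\end{thm}
\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by Theorem~\ref{thm:waz}. Assume (a). The system $E(S)$ computed in $|X|$ lies in degrees $0,\dots,d$. By Theorem~\ref{thm:tri}, the system $E(S^{[k]})$ is equivalent to a triangular one in degrees $k-1,\dots,d+k+1$. In the product cell structure on $Y_0=|X|\times I^k$, all cells with labels in $S^{[k]}$ have dimension at least $k$. So Proposition~\ref{prop:geom}, with $n=d+k+2$, gives (c). For the last statement, apply the proposition to all Morse sets with trivial path index, and Theorem~\ref{thm:waz} to the others.
\end{proof}

The next result isolates the role of the path homology.

\begin{cor}[Time-periodic realizations]\label{cor:per}
Let $k\ge4$ and $l\ge2d+2k+5$. Then $PH_*(S)=0$ if and only if there is a periodic sequence $(g_t)$ of realizations of $F_k$ on $|X|\times I^k\times I^l$ such that no full orbit of $z_{t+1}=g_t(z_t)$ has all its labels in $S^{[k]}$.
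\end{cor}
\begin{proof}
Give $\ZZ/n$ the discrete topology. Sequences of period $n$ are the same as realizations of the stabilization of $(x,t)\mapsto F(x)\times\{t+1\}$ on $X\times\ZZ/n$. The system of $S\times\ZZ/n$ is $E(S)^{(n)}$, where $(C,\phi)^{(n)}$ consists of $n$ copies of $C$, each mapped to the next by $\phi$. By Theorem~\ref{thm:main}, we must show that $PH_*(S)=0$ if and only if $E(S)^{(n)}$ is trivial for some $n$.

If $E(S)^{(n)}$ is trivial, then a power of its chain map is null-homotopic by~\eqref{eq:nil}. Forgetting $t$ gives the same for $E(S)$. Conversely, if $PH_*(S)=0$, then by Lemma~\ref{lem:one} the system $E(S)$ is related to a system $(Q,\nu)$ in degree $d$, and $\nu^n=0$ for some $n$. The operation $E\mapsto E^{(n)}$ preserves moves and equivalences. The system $(Q,\nu)^{(n)}$ is a linearization of $1-\nu^n=1$ on the first copy of $Q$. By Lemma~\ref{lem:lin} it is related to $(Q,0)$, so it is trivial.
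\end{proof}

For instance, the set $S'$ of Example~\ref{ex:tent} can be removed by a time-periodic realization of a stabilization, but never by an autonomous one.

\begin{rem}[Acyclic values]
Let $F$ be any admissible map. Add to $X$ two incomparable points $p_\pm$ below all others, and define $\Sigma F(x)=F(x)\cup\{p_+,p_-\}$ and $\Sigma F(p_\pm)=\{p_\pm\}$. The suspension of an acyclic complex is contractible, so $\Sigma F$ has contractible values. Every isolated invariant set $S$ of $F$ is one for $\Sigma F$, with the same path ring. Suspending $|X|$ and a chain selector shows that its system is shifted by one degree. Hence Theorem~\ref{thm:main}, applied to $\Sigma F$, characterizes triviality of the path index for all maps considered in~\cite{BMW}.
\end{rem}

\begin{ex}[Stabilization is necessary]\label{ex:stab}
Let $L$ be a finite $T_0$ space such that $|L|$ is acyclic but not simply connected. Let $X=L\cup\{x\}$, where $x$ is a maximum, and let $F(y)=\cl y$. For $S=\{x\}$ we have $\Lambda_0=\ZZ$, and the complex $C(|X|,|L|)$ is contractible. So the path index is trivial. Suppose that $K(S,g)=\emptyset$ for a realization $g$ of $F$ itself on a phase space $Z$. By~\eqref{eq:D} and compactness, $g^n(Z)\subset Z[L]$ for some $n$. By Lemma~\ref{lem:ext}, the restriction of $g$ to $Z[L]$ is homotopic to the identity. Since $Z$ is contractible, so is $Z[L]\simeq|L|$, which is a contradiction.

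If we change the value at $x$ to $F(x)=L$, the same argument shows that this admissible map has no realization at all. So the suspension in the last remark is needed as well.
\end{ex}

\section{Robust invariant sets of continuous maps}\label{sec:robust}

We now start from a classical system. Let $f:\RR^d\to\RR^d$ be continuous, and let $N$ be a compact set with $K=\Inv(N,f)\subset\inte N$. Choose an integer $R$ with $N\cup f(N)\subset[1-R,R-1]^d$. After changing $f$ outside $N$, we may assume that $f$ maps $Z=[-R,R]^d$ into this smaller cube.

\subsection{Cubical models}
For $h=1/n$, let $X_h$ be the face poset of the cubical grid of mesh $h$ on $Z$, so that $|X_h|=Z$. For a cell $x$, take the smallest box of the grid which contains the closed $h$-neighborhood of the image under $f$ of the closed cell. Let $F_h(x)$ be the set of cells in this box. Then $F_h$ is admissible with contractible values, and $f$ is a realization of it. If $z$ lies in the cell $x$ and $z'$ in a cell of $F_h(x)$, then
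\[
|z'-f(z)|\le\epsilon_h:=2h+\sup\{|f(y)-f(y')|:y,y'\in Z,\ |y-y'|\le h\},
\]
and $\epsilon_h\to0$ as $h\to0$. Let $N_h$ be the closed set of all cells contained in $N$, and let $S_h$ be the set of cells on full solutions in $N_h$.

By compactness, the full $\epsilon$-pseudo-orbits of $f$ in $N$ accumulate only on $K$ as $\epsilon\to0$. So there is an $h_0>0$ such that, for $h\le h_0$, all full $\epsilon_h$-pseudo-orbits in $N$ stay at distance greater than $2h$ from $\RR^d\setminus N$.

\begin{prop}[Approximation]\label{prop:grid}
For $h\le h_0$, the set $S_h$ is an isolated invariant set of $F_h$ with $K(S_h,f)=K$. In particular, $S_h$ and $K$ have the same homological Conley index.
\end{prop}
\begin{proof}
A path in $N_h$ with endpoints in $S_h$ extends to a full solution in $N_h$, so it lies in $S_h$. Every cell of $S_h$ contains a point of a full $\epsilon_h$-pseudo-orbit in $N$, so $\opn S_h\subset N_h$. Hence $S_h$ is isolated. The itinerary of a full orbit in $N$ lies in $N_h$, and therefore in $S_h$. This gives $K(S_h,f)=K$, and Theorem~\ref{thm:bridge} applies.
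\end{proof}

\subsection{The criterion}
Fix $k\ge4$ and $l\ge2d+2k+5$, and put
\[
\tilde N=N\times I^k\times I^l,\qquad \tilde f(z,u,v)=(f(z),2u,0).
\]
The maximal invariant set of $\tilde f$ in $\tilde N$ is $K\times\{0\}\times\{0\}$.

\begin{thm}[Characterization of robustness]\label{thm:robust}
The following are equivalent.
\begin{itemize}
\item[(a)] There is an $\epsilon>0$ such that every continuous $g:\tilde N\to\RR^{d+k+l}$ with $|g-\tilde f|\le\epsilon$ has a full orbit in $\tilde N$.
\item[(b)] The path index of $S_h$ is nontrivial for some $h\le h_0$.
\item[(c)] The path index of $S_h$ is nontrivial for all sufficiently small $h$.
\end{itemize}
\end{thm}
\begin{proof}
Let $\chi$ denote the map which clamps each coordinate to $I$. Clearly (c) implies (b).

Assume (b), and let $|g-\tilde f|\le h/2$. Extend $g=(g_1,g_2,g_3)$ to $Z\times I^{k+l}$ with the same bound. Then $(g_1,\chi g_2,g_3)$ is a realization of $F_h\times G^k$. By Theorem~\ref{thm:waz} it has a full orbit in $N\times(-1,1)^k\times I^l$. The clamp is inactive along this orbit, so it is an orbit of $g$. This proves (a).

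Finally, suppose that the path index of $S_h$ is trivial for some $h\le h_0$. We construct a map $g$ with $|g-\tilde f|\le\epsilon_h$ and without a full orbit in $\tilde N$. This shows that (a) implies (c).

Let $\bar g=(\bar g_1,\bar g_2,\bar g_3)$ be the realization on $Z\times I^k\times I^l$ given by Theorem~\ref{thm:main}(c). Along a full orbit of $\bar g$ in $\tilde N$, the first coordinates form an $\epsilon_h$-pseudo-orbit of $f$, and their cells form a full solution in $N_h$. So these cells lie in $S_h$. It follows that $\bar g$ has no full orbit in $N\times(-1,1)^k\times I^l$.

Since $\bar g$ is a realization, there is a $\gamma\in(0,1)$ such that the $i$-th coordinate of $\bar g_2$ equals $\pm1$ whenever $\pm u_i\ge1-\gamma$. By compactness, there is an $\eta\in(0,1]$ such that $\bar g^\eta=(\bar g_1,(1+\eta)\bar g_2,\bar g_3)$ has no full orbit in $N\times[\gamma-1,1-\gamma]^k\times I^l$. For $0<\delta\le\min\{1,\epsilon_h/4\}$, write $w=(z,\chi(u/\delta),\chi(v/\delta))$ and define
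\[
g(z,u,v)=\Bigl(\bar g_1(w),\ \ (1+\eta)\delta\,\bar g_2(w)+2\bigl(u-\delta\chi(u/\delta)\bigr),\ \ \delta\,\bar g_3(w)\Bigr).
\]
Then $|g-\tilde f|\le\max\{\epsilon_h,4\delta\}=\epsilon_h$.

If $|u_i|\ge(1-\gamma)\delta$, then the next value of $|u_i|$ is $(1+\eta)\delta+2\max\{|u_i|-\delta,0\}$, and the orbit eventually leaves $\tilde N$. A full orbit of $g$ in $\tilde N$ would therefore satisfy $|u|<(1-\gamma)\delta$ and $|v|\le\delta$. Dividing $u$ and $v$ by $\delta$ would give a full orbit of $\bar g^\eta$ in the set where it has none.
\end{proof}

\begin{rem}[Invertible perturbations]
The absence of full orbits in a compact set is a $C^0$-open condition. So the map $g$ in the proof can be replaced by a nearby polynomial map $p$. For small $\eta>0$, the map $(y,y')\mapsto(p(y)+\eta y',\eta y)$ then has no full orbit in $\tilde N\times I^{d+k+l}$. With these further contracting directions, a set which fails the criterion is thus removed by a polynomial automorphism.
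\end{rem}

\section{Future work and open problems}\label{sec:future}

Our results are stable ones. Example~\ref{ex:stab} shows that at least one expanding direction is needed, but we have not determined the least admissible $k$ and $l$. An unstable theory would have to include fundamental groups.

On the computational side, the system $E(S)$ is obtained from the finite model by integer linear algebra. Triviality of the path index always has a finite certificate, namely an equivalence with a triangular system. Nontriviality can be certified by suitable representations of the path ring, or by traces as in Example~\ref{ex:tent}. We do not give an algorithm which decides triviality in general.

Two further questions remain. The torsion is essential for a fixed model, but we do not know whether it is still needed in Theorem~\ref{thm:robust}, where the mesh tends to zero. Finally, it would be interesting to find an equally complete criterion for a connection between two Morse sets to be present in every realization.

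\end{document}
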